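\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the\\[4pt] D\c{a}bkowski--Przytycki--Togha theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
D\c{a}bkowski, Przytycki and Togha found four families of cyclic branched covers of $S^3$ whose groups are not left-orderable, among them the Fibonacci manifolds and the Weeks manifold. We give a short proof of their whole theorem. The relations we need are read directly from the link diagram, with no presentation of the group of the cover. The two families of 2-bridge knots satisfy one and the same relation, and a single well-chosen instance of it contradicts any left-ordering.
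\end{abstract}

Our aim is to simplify the proof of the main theorem of \cite{DPT}. We first recall the theorem and its known proofs. Next we derive two kinds of relations from the rule for passing meridians through a twist (Proposition~\ref{rel}). The Main Lemma (Lemma~\ref{main}) shows that these relations have only the trivial solution in a left-ordered group, and Lemma~\ref{nontriv} checks that our groups are not trivial. We close with a corollary and a question.

\begin{definition}
A \textup{left-ordering} of a group is a strict total order $\prec$ such that $g\prec h$ implies $fg\prec fh$ for all $f,g,h$. An element $g$ is \textup{positive} if $g\succ e$ and \textup{negative} if $g\prec e$.
\end{definition}

A product of elements $\succeq e$ is $\succeq e$, and it is positive if one of its factors is. The reverse of a left-ordering is again a left-ordering, so the corresponding facts hold for elements $\preceq e$. In particular, $g$ and $g^k$ have the same sign when $k>0$.

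Write $M_L^{(n)}$ for the $n$-fold cyclic cover of $S^3$ branched along an oriented link $L$. Throughout, $n\geq 2$.

\begin{theorem}[\cite{DPT}]\label{thm}
In each of the following cases $\pi_1(M_L^{(n)})$ has no left-ordering.
\begin{enumerate}
\item[(a)] $L$ is the $(2,2k)$ torus link, $k>0$, with its two strings oppositely oriented; any $n$.
\item[(b)] $L$ is the pretzel link $P(n_1,\dots,n_k)$ and $n=2$, where either
\textup{(i)} $k>2$ and all $n_i>0$, or
\textup{(ii)} $k>3$ and $(n_1,\dots,n_k)=(2,\dots,2,-1)$.
\item[(c)] $L$ is the 2-bridge knot $L_{[2k,2m]}$ with fraction $2m+\frac1{2k}$, where $k,m>0$; any $n$.
\item[(d)] $L$ is the 2-bridge knot $L_{[n_1,1,n_3]}$ with fraction $n_3+\frac{1}{1+1/n_1}$, where $n_1,n_3$ are odd and positive; $n\leq 3$.
\end{enumerate}
\end{theorem}

The bound $k>3$ in (b)(ii) is necessary.\footnote{A preprint version of \cite{DPT} prints $k>2$ for both parts of (b). However, $P(2,2,-1)$ is the trivial link of two components, whose double cover has the left-orderable group $\mathbb Z$. The argument of \cite[Lemma 6]{DPT} is for $k>3$, and the theorem is quoted with this bound in \cite{Pe}.}

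The original proof computes a presentation for each family by Fox calculus, changes to $2n$ generators in case (c), and then needs, for every assignment of signs to the generators, a relator that rules it out. The computation is written out for (c) only, and the check of signs is left to the reader. A second route is now available for (a), (b)(i) and (c). These manifolds are double branched covers of alternating links, in cases (a) and (c) by surgery arguments \cite{MV,Pe}. So the theorem of Boyer, Gordon and Watson \cite{BGW} applies. Greene \cite{Gr} gave a very short proof of that theorem by choosing the greatest generator in a presentation derived from a Heegaard diagram. This route leaves out (b)(ii) and the 3-fold covers in (d).

We borrow Greene's choice of a greatest element, but make it among the $n$ conjugates of one element by the powers of a meridian. This removes the surgery and the auxiliary alternating link from the second proof, and the extra generators and the survey of sign assignments from the first. We also do without Fox calculus by working in the orbifold group, a familiar device in this subject \cite{BGW,Hu}, and we treat (c) and (d) as one family. The relations themselves are not new. Relation (\ref{A}) below is in \cite[Proposition 3]{DPT}, and (\ref{B}) with $m>0$ occurs in the course of its proof; for either sign of $m$ compare \cite{HS} and \cite[Theorem 10]{MV}. The sign arguments for (a), (b)(i) and (d) are of the kind used in \cite{DPT}, and the argument for (b)(ii) is a shortened form of their Lemma~6.

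\medskip

Taking a mirror image does not change $\pi_1(M_L^{(n)})$, and
\[
n_3+\frac{1}{1+1/n_1}=(n_3+1)-\frac1{n_1+1}.
\]
From now on we therefore regard the knot in (d) as $L_{[2k,2m]}$ with $2k=n_1+1$ and $2m=-(n_3+1)$. Thus (d) is the case $k>0$, $m<0$, $n\le 3$.

\begin{proposition}\label{rel}
Put $r=k$ in case \textup{(b)} and $r=n$ otherwise. The group $\pi_1(M_L^{(n)})$ is generated by elements $x_1,\dots,x_r$, indexed modulo $r$, such that $x_1x_2\cdots x_r=e$ and the following holds. In case \textup{(b)}, and in case \textup{(a)} with all $n_i=k$,
\begin{equation}\label{A}
x_1^{n_1}=x_2^{n_2}=\dots=x_r^{n_r}.
\end{equation}
In cases \textup{(c)} and \textup{(d)},
\begin{equation}\label{B}
x_i=(x_i^{-k}x_{i-1}^{k})^m\,(x_i^{-k}x_{i+1}^{k})^m\qquad\text{for all } i.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the orbifold group, that is, $\pi_1(S^3-L)$ modulo the $n$th powers of all meridians. Filling in the branch set of the unbranched cyclic cover kills exactly these powers. Hence $H=\pi_1(M_L^{(n)})$ is the kernel of the map $G\to\mathbb Z_n$ that sends each oriented meridian to $1$.

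Direct the strings of a braid downwards, and label each arc by its Wirtinger meridian in $G$ for this direction. Two ends joined by a cap or a cup then have mutually inverse labels. A crossing $\sigma$ changes adjacent labels $(u,v)$ to $(uvu^{-1},u)$ and preserves their product $c=uv$. Iterating, we get for every integer $j$
\begin{align}
\sigma^{2j}&:\ (u,v)\mapsto(c^juc^{-j},\,c^jvc^{-j}),\label{full}\\
\sigma^{j}&:\ (u,v)\mapsto(c^ju,\,c^jv)\qquad\text{if } u^2=v^2=e.\label{half}
\end{align}
In each diagram below the top labels generate $G$, since all other labels are words in them.

\smallskip
\emph{Pretzel links.} Here $n=2$, so every label has square $e$. Let $(u_i,u_{i+1})$ be the labels at the top of the $i$th column, with $i$ taken modulo $k$, and put $x_i=u_iu_{i+1}$. Then $x_1\cdots x_k=e$. The $x_i$ generate all products $u_iu_j$, and so they generate $H$. The arc joining the bottoms of columns $i$ and $i+1$ gives, by (\ref{half}),
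\[
x_i^{n_i}u_{i+1}=x_{i+1}^{n_{i+1}}u_{i+1},
\]
which is (\ref{A}).

\smallskip
\emph{The other links.} We use the standard 4-plat diagrams. Start with caps joining strings $1,2$ and strings $3,4$, labelled $(a^{-1},a,b^{-1},b)$, and put
\[
x=ab^{-1},\qquad x_i=b^ixb^{-i}.
\]
Since $a^n=b^n=e$, we have $x_{i+n}=x_i$ and $x_1\cdots x_n=(bx)^nb^{-n}=e$. Twist the two middle strings by $\sigma^{-2k}$. By (\ref{full}), the last two labels become $x^{-k}b^{-1}x^k$ and $b$. Their product is
\[
w=x_0^{-k}x_{-1}^k .
\]

In case (a) we now close the diagram with cups joining strings $1,2$ and strings $3,4$. This gives $w=e$, and conjugation by the powers of $b$ gives (\ref{A}).

In cases (c) and (d) we twist the last two strings by $\sigma^{2m}$ and close with cups joining strings $2,3$ and strings $1,4$. The outer cup gives $a=w^mbw^{-m}$. Therefore
\[
x_0=ab^{-1}=w^m(bw^{-1}b^{-1})^{m}=(x_0^{-k}x_{-1}^k)^m(x_0^{-k}x_1^k)^m,
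\]
and conjugation by the powers of $b$ gives (\ref{B}).

Finally, we may suppose that $a$ maps to $1\in\mathbb Z_n$. Then so does $b$: in (a) because the middle strings are oppositely oriented, and in (c) and (d) because $b$ is conjugate to $a$. Thus the subgroup $N=\langle x_1,\dots,x_n\rangle$ lies in $H$. It is normalized by $b$, so $G=\langle x,b\rangle=N\langle b\rangle$. Hence $N$ has index at most $n$, and $N=H$.
\end{proof}

In additive notation, (\ref{B}) would read $x_i=km(x_{i-1}-2x_i+x_{i+1})$. For $m>0$ a real solution of this equation cannot have a positive maximum. The same reasoning works in any left-ordered group.

\begin{lemma}[Main Lemma]\label{main}
Let $x_1,\dots,x_r$ be elements of a left-ordered group with $x_1\cdots x_r=e$. Each of the following conditions implies that all $x_i=e$:
\begin{enumerate}
\item[(i)] \textup{(\ref{A})} holds with all $n_i>0$;
\item[(ii)] \textup{(\ref{A})} holds with $(n_1,\dots,n_r)=(2,\dots,2,-1)$ and $r>3$;
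\item[(iii)] \textup{(\ref{B})} holds with $k>0$ and $m>0$;
\item[(iv)] \textup{(\ref{B})} holds with $k>0$, $m<0$ and $r\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that some $x_i\ne e$. As the product is $e$, at least one term is positive and at least one is negative.

(i) This is impossible, since by (\ref{A}) all terms have the same sign.

(ii) Put $t=x_r^{-1}$, so that $t=x_1^2=\dots=x_{r-1}^2=x_1\cdots x_{r-1}$. Reversing the order if necessary, we may assume that $x_1,\dots,x_{r-1}$ are positive. They commute with $t$, so their product is unchanged by cyclic renumbering, and we may assume that $x_1$ is the least of them. Since $r-1\ge3$, we get the contradiction
\[
t=x_1^2\preceq x_1x_2\prec x_1x_2\cdots x_{r-1}=t .
\]

(iii) Choose $i$ for which $x_i^k$ is greatest. Then $x_i$ is positive, while both expressions in parentheses in (\ref{B}) are $\preceq e$. This contradicts (\ref{B}).

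(iv) Since $r\le3$, one of the two signs occurs exactly once. Reversing the order if necessary, let $x_i$ be the only positive term. Then $p=x_{i-1}^{-k}x_i^k$ and $q=x_{i+1}^{-k}x_i^k$ are positive. With $l=-m\geq1$, relation (\ref{B}) says that $x_i=p^lq^l$. Cancelling $x_i$ on the right gives the contradiction
\[
e=p^{l}\,q^{l-1}\,x_{i+1}^{-k}\,x_i^{k-1}\succ e. \qedhere
\]
\end{proof}

By Proposition~\ref{rel} and the Main Lemma, a group listed in Theorem~\ref{thm} can have a left-ordering only if it is trivial. The following standard computation therefore completes the proof of the theorem.

\begin{lemma}\label{nontriv}
In every case of Theorem~\ref{thm}, $H_1(M_L^{(n)})\neq0$.
\end{lemma}

\begin{proof}
We use Fox's formula, which also holds for links (\cite{HK}; see \cite[Chapter 9]{Li}). If $V$ is a Seifert matrix of $L$, the order of $H_1(M_L^{(n)})$ is $\prod_\zeta|\det(V-\zeta V^T)|$. The product is over the $n$th roots of unity $\zeta\ne1$, and the value $0$ stands for infinite order.

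In (a), $L$ bounds an annulus with $V=(\pm k)$, and the order is $nk^{n-1}>1$. In (b) the order is the determinant of the pretzel link, $|\sum_i\prod_{j\ne i}n_j|$. This is at least $k$ in (i) and equals $2^{k-2}(k-3)>1$ in (ii). In (c) and (d), up to mirror image, $L$ bounds a plumbing of two annuli with $V=\left(\begin{smallmatrix}k&1\\0&-m\end{smallmatrix}\right)$, so the factors are $\bigl|1+km|1-\zeta|^2\bigr|$. Each exceeds $1$: in (c) because $km>0$, and in (d) because $km\le-1$ and $|1-\zeta|^2\in\{3,4\}$.
\end{proof}

The Main Lemma applies equally to the images of the $x_i$ under any homomorphism to a left-ordered group. So we obtain directly the following form of the theorem, which for irreducible manifolds one would usually deduce from \cite[Theorem 1.1]{BRW}.

\begin{corollary}
Every homomorphism from a group listed in Theorem~\ref{thm} to a left-orderable group, for instance to $\mathrm{Homeo}_+(\mathbb R)$, is trivial.
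\end{corollary}

Some bound on $r$ is needed in part (iv) of the Main Lemma. For the trefoil, where $k=1$ and $m=-1$, the sequence $1,1,0,-1,-1,0$ is a solution in $\mathbb Z$ with $r=6$. In fact, by a theorem of Hu \cite{Hu}, for each knot in (d) the group $\pi_1(M_L^{(n)})$ is left-orderable for all large $n$. On the other hand, (d) is known to remain true for $n=4$ \cite{GL} and for $n=5$ \cite{Ba}.

\begin{problem}
Can the cases $m<0$, $r=4,5$ of relation \textup{(\ref{B})} be settled by an argument as short as those of the Main Lemma?
\end{problem}

\end{document}
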